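# Four preparations per sender self-test every multiqubit basis measurement in a communication scenario

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joint measurements can be certified without shared entanglement when independent senders transmit systems of bounded dimension to a receiver who has no input. Self-tests in this scenario have been limited to Greenberger–Horne–Zeilinger (GHZ) bases and a few other special families. We show that every orthonormal basis measurement on $n$ qubits can be self-tested, for every $n$, with at most four preparations per sender, and we prove one explicit fidelity bound for all these bases. The self-test extends to all rank-one POVMs and to all projective measurements that act nontrivially on each qubit. Under a local spanning condition, it extends to arbitrary dimensions. For the GHZ basis we reduce the number of preparations to three, which is the minimum, and determine the exact worst-case fidelity for every $n\ge3$. At success $\mathcal S>2/3$ it equals $(1+\sqrt{3\mathcal S^2-2\mathcal S})/2$, independently of $n$.

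## I. Introduction

Quantum networks rely on measurements that act jointly on systems arriving from different places. Bell and GHZ measurements are the standard examples, and partially entangled bases such as the elegant joint measurement are also of interest [1]. It is therefore useful to identify a joint measurement without trusting the devices that probe it.

Self-testing identifies quantum devices from their statistics [2]. Entangled measurements were first self-tested in entanglement-swapping networks [3,4], and a universal network scheme is now available [5]. These methods need distributed entanglement. Prepare-and-measure methods replace that resource by a bound on the dimension. General schemes exist there too [6–8], but they equip the receiver with auxiliary measurements that certify the preparations.

The problem is harder when the receiver has only the measurement under test. Its entanglement can be witnessed using independent senders [9]. Bhaumik, Ray and Saha [10] showed that the $n$-qubit GHZ basis can be self-tested in this way, with four preparations per sender. Their robustness statement covers $n\le7$ and uses operator inequalities from Refs. [11,12]. Their test of the partial Bell measurement needs two extra receiver settings. They asked about other entangled measurements, higher dimensions, nonprojective measurements, and tests with three preparations.

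Since then, Pandey and Pan have used nonlinear witnesses with two independent senders to certify particular families of maximally entangled bases [13]. Manna and Saha have obtained an unbounded communication advantage from the GHZ measurement [14]. For a single sender, certain rank-one measurements are self-tested by their own eigenstates [15]. In Bell experiments, size-independent and optimal bounds are now known for the GHZ *state* under the Mermin–Ardehali–Belinskii–Klyshko (MABK) test [16,17]. To our knowledge, no general self-test of joint measurements is known for a receiver without input.

Here we give such a self-test and answer the four questions above. The idea is to match the second moments of each sender's states to the target measurement. Positivity then prevents any sender from amplifying, on average, the part of the signal that the target uses. The inequality of arithmetic and geometric means shows that a loss at one sender cannot be made up by the others.

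Section II fixes the scenario and describes two obstructions to self-testing. Section III constructs the general task and proves its ideal and robust self-testing properties. Section IV treats the GHZ basis with three preparations. Section V discusses limitations, and the appendices contain the lemmas.

## II. Self-testing in a communication scenario

There are $n\ge2$ senders. Sender $j$ receives an input $y_j$ and transmits a state $\rho^{(j)}_{y_j}$ on $\mathbb C^{d_j}$. The receiver applies a fixed POVM $\{M_s\}$, so that

$$
p(s|\vec y)=\operatorname{Tr}\Big[M_s\bigotimes_j\rho^{(j)}_{y_j}\Big]. \tag{1}
$$

This is the quantum model of Ref. [10]. Only the dimensions and the product form (1), which expresses independence of the devices, are assumed. We call a choice of states and POVM a *realization*, and write $D=\prod_jd_j$.

A *local symmetry* is a map $\Theta=\bigotimes_j\Theta_j$, where each $\Theta_j$ has the form $A\mapsto U_jAU_j^\dagger$ or $A\mapsto U_jA^TU_j^\dagger$ with $U_j$ unitary. Applying it to both the states and the measurement leaves (1) unchanged.

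**Definition 1.** Reference states $\{\psi^{(j)}_y\}$ *self-test* a measurement $\{P_s\}$ if every realization with the same statistics satisfies

$$
M_s=\Theta(P_s),\qquad \rho^{(j)}_y=\Theta_j(\psi^{(j)}_y)
$$

for some local symmetry $\Theta$ and all $s,j,y$.

Transposition has to be allowed because the target can be complex. If some $P_s$ is rank one and genuinely multipartite entangled, then either all sites are transposed or none is. Indeed, a partial transpose of an entangled pure state is not positive.

### A. Not every measurement can be self-tested

Suppose first that a projective target with at least two outcomes ignores one qubit, $P_s=\mathbb 1\otimes P'_s$. That sender can always transmit $|0\rangle$, and the receiver can permute the outcomes on finding $|1\rangle$. This inequivalent measurement reproduces the statistics of any reference states. Theorem 1 shows that this is the only obstruction for projective measurements on qubits.

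The second obstruction is shared randomness. The statistics of one POVM on any finite set of qubit states are a mixture of statistics obtainable with one classical bit [18]. A product of single-qubit trine measurements can therefore be simulated with bits and shared randomness, and no linear success metric can self-test it. A theorem that covers all rank-one POVMs must use the independence in (1), as nonlinear witnesses do [13,19]. The metric of Sec. III is accordingly nonlinear. The metric of Sec. IV is linear.

## III. Self-testing of general joint measurements

Throughout this section, the target $P=\{P_s\}$ has nonzero elements and is either projective or a rank-one POVM. Put $w_s=1$ in the first case and $w_s=1/\operatorname{Tr}P_s$ in the second. The two choices agree for an orthonormal basis.

### A. Communication task

On the real space $\mathsf H_j$ of Hermitian operators of sender $j$, use the inner product $(A,B)=\operatorname{Tr}[AB]/d_j$. For families of Hermitian operators on the joint system, use

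$$
\langle E,E'\rangle=\frac1D\sum_sw_s\operatorname{Tr}[E_sE'_s],\qquad \|E\|^2=\langle E,E\rangle .
$$

Since $w_sP_s^2=P_s$, we have $\|P\|=1$. A linear map on one site acts on a family element by element, and as the identity on the other sites.

Let $V_j\subseteq\mathsf H_j$ be the span of the operators $\operatorname{Tr}_{\ne j}[P_s(\mathbb 1\otimes B)]$, where $s$ is any outcome and $B$ is any Hermitian operator on the other sites. Then $\mathbb 1\in V_j$, and every $P_s$ lies in $\bigotimes_jV_j$.

**Definition 2.** The target is *admissible* if $V_j\neq\mathbb R\mathbb 1$ whenever $d_j=2$, and $V_j=\mathsf H_j$ whenever $d_j\ge3$.

For a qubit, the condition says that the target does not ignore it. Every multiqubit basis and every multiqubit rank-one POVM is therefore admissible. In any dimension, the Schmidt decomposition shows that $V_j=\mathsf H_j$ as soon as one rank-one element has a full-rank marginal at $j$. This covers qudit Bell and GHZ bases, and almost every basis when the local dimensions are equal.

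We regard $P$ as a unit vector in a tensor product of real Hilbert spaces: one factor for the outcome, and the factors $V_j$. Its reduced density operator $R_j$ on $V_j$ is given by

$$
(A,R_jA)=\frac1{d_jD}\sum_sw_s\operatorname{Tr}\big[(\operatorname{Tr}_j[AP_s])^2\big]. \tag{2}
$$

It has unit trace, and it is positive definite by the definition of $V_j$.

Compress $R_j$ to the traceless part of $V_j$. Let $A_1,\dots,A_\nu$ be an orthonormal eigenbasis of this compression, with eigenvalues $r_k>0$, and put $t_j=\sum_kr_k\le1$. We suppress $j$ when it is clear. Every symmetric linear map $T$ on $V_j$ with $T(\mathbb 1)=\mathbb 1$ satisfies

$$
\langle P,TP\rangle=1-t_j+\sum_kr_k\,(A_k,TA_k). \tag{3}
$$

*Qubit senders.* Here $\nu\in\{1,2,3\}$, and the $A_k$ are Pauli operators along orthogonal axes. Put $f_k=r_k/t_j$. The reference states are $\psi_y=\frac12(\mathbb 1+\sum_km_{y,k}A_k)$, with the following unit vectors and auxiliary weights.

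| $\nu$ | vectors $\vec m_y$ | weights $q_y$ |
|---|---|---|
| 1 | $\pm1$ | $1/2$ each |
| 2 | $(1,0)$; $(-f_1,\pm\sqrt{1-f_1^2})$ | $\frac{f_1}{1+f_1}$; $\frac1{2(1+f_1)}$ each |
| 3 | $(\pm\sqrt{f_1},\pm\sqrt{f_2},\pm\sqrt{f_3})$ with an even number of minus signs | $1/4$ each |

In each case,

$$
\sum_yq_y\vec m_y=0,\qquad \sum_yq_ym_{y,k}m_{y,l}=f_k\delta_{kl}.
$$

The $\nu+1$ states thus form a basis of $V_j$ and average to $\mathbb 1/2$. Equation (3) becomes

$$
1-\langle P,TP\rangle=2t_j\Big(1-\sum_yq_y\operatorname{Tr}[\psi_yT(\psi_y)]\Big). \tag{4}
$$

For an orthonormal basis, let $\vec b_s$ be the Bloch vector of the marginal of $P_s$ at site $j$. Evaluating (2) in a Schmidt basis gives the compression, in Pauli coordinates, as

$$
\frac1{4D}\sum_s\big[(1-|\vec b_s|^2)\mathbb 1_3+2\vec b_s\vec b_s^{\,T}\big],
\qquad\text{so}\qquad
t_j=\frac1{4D}\sum_s(3-|\vec b_s|^2)\ge\frac12. \tag{5}
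$$

For the GHZ basis and the elegant joint measurement, the reference states form regular tetrahedra. For the three-outcome partial Bell measurement of Ref. [10], Eq. (2) gives $(r_X,r_Y,r_Z)=(1,1,3)/8$.

*Senders of dimension $d\ge3$.* The reference states comprise an orthonormal eigenbasis of each of the $d^2-1$ operators $A_k$, together with

$$
|a\rangle,\quad \frac{|a\rangle+|b\rangle}{\sqrt2},\quad \frac{|a\rangle+i|b\rangle}{\sqrt2},\quad
|e\rangle=\sum_{a=1}^d\frac{|a\rangle}{\sqrt d},\quad
|e'\rangle=\sum_{a=1}^d\frac{e^{i\pi a/d}|a\rangle}{\sqrt d}, \tag{6}
$$

where $a$ ranges over $1,\dots,d$ and the pairs satisfy $a<b$. There are at most $d^3+d^2$ states.

### B. Ideal self-testing of the measurements

**Theorem 1.** *Every admissible projective measurement and every admissible rank-one POVM is self-tested by the reference states above. Each qubit sender uses at most four preparations, and each sender of dimension $d\ge3$ uses at most $d^3+d^2$. In particular, every orthonormal basis measurement on $n$ qubits is self-tested with two input bits per sender and no receiver input.*

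*Proof.* We describe each sender by a linear map, show that a rescaled version of this map is an isometry, and then remove the rescaling.

We first claim that there is a linear map $\Phi_j:V_j\to\mathsf H_j$ with $\Phi_j(\psi_y)=\rho_y$. For a qubit sender this holds because the $\psi_y$ form a basis.

For $d_j\ge3$, arrange the probabilities in a matrix with row index $y_j$ and column index $c=(s,(y_i)_{i\ne j})$. Its entries are $\operatorname{Tr}[\rho_{y_j}E_c]$, where $E_c\in\mathsf H_j$ is $M_s$ contracted with the other senders' states. In the reference realization, both the states and the contracted operators span $V_j=\mathsf H_j$. The matrix therefore has rank $d_j^2$, so the actual operators $E_c$ also span $\mathsf H_j$. If $\sum_y\alpha_y\psi_y=0$, then $\sum_y\alpha_y\rho_y$ is orthogonal to every $E_c$ and hence vanishes. This proves the claim.

Each $\Phi_j$ preserves the trace. Put $\Phi=\bigotimes_j\Phi_j$ and denote adjoints by a star. Equality of the statistics means that $\Phi^*M=P$.

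Define $\sigma_j=\Phi_j(\mathbb 1)$ and $\sigma=\bigotimes_j\sigma_j$. For a qubit, $\sigma_j=2\sum_yq_y\rho_y$. For $d_j\ge3$, $\sigma_j$ is the sum of the images of the eigenbasis of any one $A_k$. In both cases $\sigma_j\ge0$, $\operatorname{Tr}\sigma_j=d_j$, and every operator in the range of $\Phi_j$ is supported on the support of $\sigma_j$. Taking inverses on this support, set

$$
L_j(A)=\sigma_j^{-1/4}\Phi_j(A)\sigma_j^{-1/4},\qquad G_j=L_j^*L_j,\qquad N_s=\sigma^{1/4}M_s\sigma^{1/4}. \tag{7}
$$

This rescaling is the one used for the quantum $\chi^2$ divergence [20]. With $L=\bigotimes_jL_j$, we have $L^*N=\Phi^*M$. Lemma 1 in Appendix A gives

$$
G_j(\mathbb 1)=\mathbb 1,\qquad \langle P,G_jP\rangle\le1,\qquad \|N\|\le1. \tag{8}
$$

Take polar decompositions $L_j=O_jG_j^{1/2}$, with isometries $O_j:V_j\to\mathsf H_j$, and put $O=\bigotimes_jO_j$. Define

$$
\varepsilon_j=1-\langle P,G_j^{1/2}P\rangle,\qquad \delta=\|L^*N-P\|,\qquad \eta=\delta+n\delta^2 .
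$$

By Lemma 2 in Appendix B, the bounds (8) imply

$$
\|(G_j^{1/2}-\mathrm{id})P\|^2\le2\varepsilon_j,\qquad \sum_j\varepsilon_j\le\eta,\qquad \langle N,OP\rangle\ge1-3\eta . \tag{9}
$$

In the present case $\delta=0$, so $(G_j^{1/2}-\mathrm{id})P=0$. Since $R_j$ is positive definite, $G_j=\mathrm{id}$, and $L_j=O_j$ is an isometry.

Each $L_j(\psi_y)$ is now positive with $\operatorname{Tr}[L_j(\psi_y)^2]=1$, so its trace is at least one. The operator $\mathbb 1/d_j$ is a convex combination of reference states, and $L_j(\mathbb 1)=\sigma_j^{1/2}$. Hence $\operatorname{Tr}\sigma_j^{1/2}\ge d_j$, which gives

$$
\operatorname{Tr}\big[(\sigma_j^{1/2}-\mathbb 1)^2\big]=2d_j-2\operatorname{Tr}\sigma_j^{1/2}\le0 .
$$

Thus $\sigma_j=\mathbb 1$, $\Phi_j=O_j$ and $N=M$. By (8) and (9), $\|M\|\le1$ and $\langle M,\Phi P\rangle\ge1$. As $\|\Phi P\|=1$, it follows that $M=\Phi P$.

It remains to identify $\Phi_j$. For a qubit, an isometry that fixes $\mathbb 1$ extends to an orthogonal transformation of Bloch vectors. This is a unitary conjugation, possibly composed with transposition. For $d_j\ge3$ the same conclusion is Lemma 3 in Appendix C. ∎

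Together with Sec. II A, this gives a complete criterion for projective measurements on qubits with at least two outcomes. Such a measurement can be self-tested in the model (1) if and only if it ignores none of the qubits. In particular, the partial Bell measurement needs no auxiliary receiver settings.

### C. Robust self-testing of the measurements

Now let all senders be qubit senders and let the statistics be arbitrary. The basis dual to $\{\psi_y\}$ under the trace is $\tilde\psi_y=q_y(\mathbb 1+\sum_km_{y,k}A_k/f_k)$. From the data, form

$$
\hat P_s=\sum_{\vec y}p(s|\vec y)\bigotimes_j\tilde\psi^{(j)}_{y_j},\qquad \delta=\|\hat P-P\|. \tag{10}
$$

The family $\hat P$ is what detector tomography would return if the senders were trusted. The number $\delta^2$ is an explicit quadratic function of the observed probabilities, and it vanishes exactly at the reference statistics.

For a projective target, define the fidelity

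$$
\mathcal F=\max_\Theta\frac1{2^n}\sum_s\operatorname{Tr}[M_s\Theta(P_s)], \tag{11}
$$

where the maximum is over local symmetries. For a maximizing $\Theta$, one has $\|M-\Theta P\|^2\le2(1-\mathcal F)$.

**Theorem 2.** *Let $P$ be an admissible projective measurement on $n$ qubits, and let $t=\min_jt_j$. Every realization satisfies*

$$
\mathcal F\ge1-\frac{(\sqrt n+4)^2}{2t}\,(\delta+n\delta^2). \tag{12}
$$

*In particular, for every $n$ and every orthonormal basis,*

$$
\mathcal F\ge1-(\sqrt n+4)^2(\delta+n\delta^2). \tag{13}
$$

*Proof.* For qubit senders, the maps $\Phi_j$ exist for any statistics, and $\hat P=\Phi^*M=L^*N$. Thus (8) and (9) hold with the $\delta$ of (10). We compare $M$ with $N$, $N$ with $OP$, and $OP$ with $\Theta P$ for a suitable $\Theta$.

First we show that the $\sigma_j$ are close to the identity. Put $c_j=\frac12\operatorname{Tr}\sigma_j^{1/2}\in[0,1]$. Positivity of $L_j(\psi_y)$, the Cauchy–Schwarz inequality and (4) give, in turn,

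$$
c_j=\sum_yq_y\operatorname{Tr}L_j(\psi_y)\ge\sum_yq_y\sqrt{\operatorname{Tr}[L_j(\psi_y)^2]}\ge\sum_yq_y\operatorname{Tr}[\psi_yG_j^{1/2}(\psi_y)]=1-\frac{\varepsilon_j}{2t_j}.
$$

By (9),

$$
\sum_j(1-c_j)\le\gamma:=\frac{\eta}{2t}. \tag{14}
$$

Next we construct $\Theta$. The unit vectors $O_j(\mathbb 1)=\sigma_j^{1/2}$ and $\mathbb 1$ have inner product $c_j$. Let $Q_j$ be the rotation of $\mathsf H_j$ in their plane that takes the first to the second. The operator norm of $Q_j-\mathrm{id}$ is $\sqrt{2(1-c_j)}$. The isometry $Q_jO_j$ fixes $\mathbb 1$, so it extends to a symmetry $\Theta_j$. Replacing one tensor factor at a time gives

$$
\|OP-\Theta P\|\le\sum_j\sqrt{2(1-c_j)}\le\sqrt{2n\gamma}. \tag{15}
$$

To compare $M$ and $N$, add an auxiliary index $\varnothing$ of weight one, with

$$
P_\varnothing=0,\qquad M_\varnothing=\Big(\mathbb 1-\sum_sM_s^2\Big)^{1/2},\qquad N_\varnothing=\sigma^{1/4}M_\varnothing\sigma^{1/4}.
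$$

Call the extended families $M'$ and $N'$. The squares of the elements of $M'$ sum to $\mathbb 1$, so $\|M'\|=1$.

Let $\sigma^{1/2}$ have eigenvectors $|a\rangle$ and eigenvalues $z_a$. The numbers $\omega_{ab}=D^{-1}\sum_s|\langle a|M'_s|b\rangle|^2$ form a symmetric nonnegative matrix with row sums $1/D$. Hence

$$
\|N'\|^2=\sum_{a,b}\omega_{ab}z_az_b\le\frac1D\sum_az_a^2=1 .
$$

Since $\sqrt{z_az_b}$ lies between $z_a$ and $z_b$, we also have

$$
\|M'-N'\|^2=\sum_{a,b}\omega_{ab}(1-\sqrt{z_az_b})^2\le\frac2D\sum_a(1-z_a)^2=4\Big(1-\prod_jc_j\Big)\le4\gamma. \tag{16}
$$

Finally, (9) and $t\le1$ give

$$
\|N'-OP\|^2\le2-2\langle N,OP\rangle\le6\eta\le12\gamma. \tag{17}
$$

Both $M'$ and $\Theta P$ are unit vectors. Combining (15)–(17),

$$
1-\mathcal F\le\tfrac12\|M'-\Theta P\|^2\le(\sqrt n+\sqrt2+\sqrt6)^2\gamma .
$$

As $\sqrt2+\sqrt6<4$, this proves (12). Equation (13) follows from (5). ∎

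The constant in (13) does not depend on the basis, even when the basis is close to a product basis. With ideal senders and a measurement mixed with white noise at visibility $v$, one has $\delta\le1-v$.

For an entangled basis, high fidelity also excludes partial transpositions. Let $\Lambda$ be the largest squared Schmidt coefficient of any basis vector across any bipartition. If $\Theta$ transposes some sites but not all, then $\Theta(P_s)\le\Lambda\mathbb 1$. Such a $\Theta$ cannot attain the maximum in (11) once $\mathcal F>\Lambda$.

The remaining cases of Theorem 1 are robust too, though without explicit constants. Realizations form a compact semialgebraic set. The largest deviation $\epsilon$ of a probability from its reference value and the distance from the realizations of Definition 1 are continuous semialgebraic functions on it. By Theorem 1, the second vanishes wherever the first does. The Łojasiewicz inequality [21] then bounds the distance by $C\epsilon^\alpha$, with $C,\alpha>0$ depending on the target.

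## IV. Robust self-testing of GHZ measurements with three preparations

For the GHZ basis, both the number of preparations and the robustness can be improved. For $s\in\{0,1\}^n$, put $z=(0,s_2,\dots,s_n)$, let $\bar z$ be its complement, and let $P_s$ project onto

$$
|\xi_s\rangle=\frac{|z\rangle+(-1)^{s_1}|\bar z\rangle}{\sqrt2}.
$$

Each sender receives $y_j\in\{0,1,2\}$ and transmits a qubit. The reference states are $(|0\rangle+\omega^{y}|1\rangle)/\sqrt2$, where from now on $\omega=e^{2\pi i/3}$. The success metric is

$$
\mathcal S=\frac2{3^n}\sum_{s,\vec y}(-1)^{s_1}\cos\Big[\frac{2\pi}3\sum_j(-1)^{z_j}y_j\Big]\,p(s|\vec y). \tag{18}
$$

Its coefficients are modeled on three-setting witnesses of genuine multipartite entanglement, for which the visibility threshold $2/3$ is known [22]. Here each sender uses only three states in total.

Let $\mathcal F_U$ be the fidelity (11) with the maximum restricted to local unitaries. It is a lower bound on the fidelity of Ref. [10], which allows local channels.

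**Theorem 3.** *Let $n\ge3$. The optimal quantum value of $\mathcal S$ is $1$, and it self-tests the GHZ measurement and the reference states up to local unitaries. If $\mathcal S>2/3$, then*

$$
\mathcal F_U\ge\frac{1+\sqrt{3\mathcal S^2-2\mathcal S}}2\ge1-\frac32(1-\mathcal S). \tag{19}
$$

*For every $\mathcal S\in(2/3,1]$, some realization attains equality in the first inequality.*

*Proof.* We expand the metric in rotated GHZ bases and keep the two largest weights. This follows the spectral approach used for two-setting Bell operators in Refs. [17,23].

Put $K_j^{[0]}=K_j=\frac23\sum_y\omega^y\rho^{(j)}_y$ and $K_j^{[1]}=K_j^\dagger$. Then

$$
\mathcal S=\frac1{2^n}\sum_s\operatorname{Tr}[M_s\mathcal W_s],\qquad
\mathcal W_s=(-1)^{s_1}\Big(\bigotimes_jK_j^{[z_j]}+\text{h.c.}\Big).
$$

The reference states give $K_j=|0\rangle\langle1|$ and $\mathcal W_s=P_s-P_{s'}$, where $s'$ is $s$ with its first bit flipped. With $M_s=P_s$, they attain $\mathcal S=1$.

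For arbitrary states, Lemma 4 in Appendix D provides local bases in which

$$
K_j=a_je^{i\varphi_j}|0\rangle\langle1|+b_je^{i\chi_j}|1\rangle\langle0|,\qquad a_j,b_j\ge0,
$$

and, for all $\lambda\in[0,1]$,

$$
a_j^2+b_j^2\le1,\qquad \lambda a_j+(1-\lambda)b_j\le h(\lambda):=\frac{1+\sqrt{1+3(2\lambda-1)^2}}3 . \tag{20}
$$

Work in these bases. A diagonal unitary $U_{j,0}$ conjugates $|0\rangle\langle1|$ to $e^{i\varphi_j}|0\rangle\langle1|$, and an antidiagonal unitary $U_{j,1}$ conjugates it to $e^{i\chi_j}|1\rangle\langle0|$. For $v\in\{0,1\}^n$, put

$$
U_v=\bigotimes_jU_{j,v_j},\qquad \kappa_v=\prod_{j:v_j=0}a_j\prod_{j:v_j=1}b_j .
$$

Expanding the tensor product gives $\mathcal W_s=\sum_v\kappa_vU_v(P_s-P_{s'})U_v^\dagger$. Hence

$$
\mathcal S\le\sum_v\kappa_vF_v,\qquad F_v:=\frac1{2^n}\sum_s\operatorname{Tr}[M_sU_vP_sU_v^\dagger]\le\mathcal F_U. \tag{21}
$$

The operator $U_v(P_s+P_{s'})U_v^\dagger$ projects onto the span of $|z\oplus v\rangle$ and $|\bar z\oplus v\rangle$. It depends on $v$ only through the pair $c=\{v,\bar v\}$, so call it $\Pi_{s,c}$. For each $s$, these projectors sum to $\mathbb 1$. The numbers $g_c=2^{-n}\sum_s\operatorname{Tr}[M_s\Pi_{s,c}]$ therefore form a probability distribution, and $F_v,F_{\bar v}\le g_c$.

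Let $\mu_c=\kappa_v+\kappa_{\bar v}$, let $\mu_1\ge\mu_2$ be the two largest of these weights, and put $\lambda=\max\{\mathcal F_U,1/2\}\le1$. Then

$$
\mathcal S\le\sum_c\mu_c\min\{g_c,\mathcal F_U\}\le\lambda\mu_1+(1-\lambda)\mu_2. \tag{22}
$$

Choose representatives $v,v'$ of the two leading pairs, and let $J$ be the set of sites where they agree. Both $J$ and its complement are nonempty. Since $n\ge3$, we may assume $|J|\ge2$, after replacing $v'$ by its complement if necessary.

Write $\kappa_v=\alpha\beta$ and $\kappa_{\bar v}=\alpha'\beta'$, where $\alpha,\alpha'$ collect the factors from $J$. Then $\mu_1=\alpha\beta+\alpha'\beta'$ and $\mu_2=\alpha\beta'+\alpha'\beta$, so (22) reads

$$
\mathcal S\le\alpha\,[\lambda\beta+(1-\lambda)\beta']+\alpha'\,[\lambda\beta'+(1-\lambda)\beta].
$$

All $a_j$ and $b_j$ are at most one, so dropping factors can only increase these products. Keeping one site outside $J$, and using (20) with $h(\lambda)=h(1-\lambda)$, bounds each bracket by $h(\lambda)$. Keeping two sites of $J$, the Cauchy–Schwarz inequality gives $\alpha+\alpha'\le1$. Therefore

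$$
\mathcal S\le h(\lambda)\le1 .
$$

Since $h(1/2)=2/3$, the condition $\mathcal S>2/3$ forces $\lambda=\mathcal F_U$. Inverting $h$ on $[1/2,1]$ gives the first inequality in (19). The second follows from $\mathcal S\ge3\mathcal S-2$.

Suppose that $\mathcal S=1$. Then $\mu_1\ge1$ by (22). If $\kappa_v$ and $\kappa_{\bar v}$ were both positive, every $a_j$ and $b_j$ would be below one, and the same Cauchy–Schwarz estimate would give $\mu_1<1$ for $n\ge3$. So one of them, say $\kappa_v$, equals one, and all other weights vanish. By (21), $F_v=1$, which forces $M_s=U_vP_sU_v^\dagger$. The last statement of Lemma 4 shows that the states are the reference states rotated by the same unitaries.

For tightness, fix $\lambda\in[1/2,1]$. Let the first sender prepare equatorial states with azimuths $0,\pi-\theta,\pi+\theta$, and let the others prepare the reference states. Take

$$
M_s=\lambda P_s+(1-\lambda)X_1P_sX_1 .
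$$

The two terms have orthogonal supports, so $\mathcal F_U=\lambda$. The upper and lower off-diagonal entries of $K_1$ are $(1+\cos\theta\pm\sqrt3\sin\theta)/3$, and thus

$$
\mathcal S=\frac{1+\cos\theta+\sqrt3(2\lambda-1)\sin\theta}3 .
$$

The maximum over $\theta$ is $h(\lambda)$. ∎

Three preparations are necessary for every sender. A sender with two inputs can transmit the input as a bit and let the receiver prepare the intended state. The statistics then come from a measurement that is separable between that sender and the rest.

Three preparations also suffice for $n=2$. In that case (20) gives $\mu_1\le1$ and $\mu_1+\mu_2=(a_1+b_1)(a_2+b_2)\le16/9$. Equation (22) then yields $\mathcal F_U\ge1-\frac92(1-\mathcal S)$ for $\mathcal S>8/9$.

For $n\ge3$, Theorem 3 implies $\mathcal F_U\ge3\mathcal S-2$ at all values of $\mathcal S$. Because the metric is linear, this weaker bound also holds with shared randomness, for the fidelity averaged over the shared variable.

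Under white noise on the measurement, $\mathcal S$ equals the visibility. The threshold for certifying $\mathcal F_U>1/2$ is thus $2/3$ for every $n\ge3$. No analysis of the metric of Ref. [10] can give a size-independent threshold below one. Randomizing the single output bit $s_2$ of the ideal measurement lowers the fidelity to $1/2$, but lowers that metric only to $1-1/[2(n-1)]$.

A second benchmark is the optimal qubit curve for the MABK test of GHZ states. At normalized score $\mathcal S\ge1/\sqrt2$, it is $(1+\sqrt{2\mathcal S^2-1})/2$ [17]. The curve (19) has a lower threshold and lies strictly above it for $\mathcal S<1$, since the two radicands differ by $(1-\mathcal S)^2$.

## V. Conclusion

The resources used in Ref. [10] for the GHZ basis, namely four qubit preparations per sender and one fixed measurement, suffice to self-test every multiqubit basis. The fidelity bound is analytic and holds for all $n$ and all bases. The same method covers rank-one POVMs, incomplete projective measurements and higher dimensions. For the GHZ basis, three preparations are necessary and sufficient, and the exact robustness curve of our test is independent of $n$ for $n\ge3$.

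Several questions remain. Theorems 1 and 2 use independent devices. This is unavoidable for general rank-one POVMs, but we do not know whether every entangled basis admits a linear success metric. For $d\ge3$ we have a sufficient condition and no full classification. We have not shown that the dependence on $n$ in (13) is necessary, and estimating $\delta$ for an unstructured basis may require exponentially many rounds. It would be useful to find the bases, beyond GHZ, for which both costs can be avoided.

## Appendix A: Bounds imposed by positivity

**Lemma 1.** *The maps in (7) satisfy $G_j(\mathbb 1)=\mathbb 1$ and $\langle P,G_jP\rangle\le1$. Moreover, $\|N\|\le1$ if the target is projective, or if it is rank one and $\Phi^*M=P$.*

*Proof.* For $A\in V_j$,

$$
(L_j(\mathbb 1),L_j(A))=\operatorname{Tr}[\Phi_j(A)]/d_j=(\mathbb 1,A),
$$

so $G_j(\mathbb 1)=\mathbb 1$.

For a qubit sender, positivity and the Cauchy–Schwarz inequality give

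$$
\operatorname{Tr}[\psi_yG_j(\psi_y)]=\operatorname{Tr}[L_j(\psi_y)^2]\le\big(\operatorname{Tr}[\rho_y\sigma_j^{-1/2}]\big)^2\le\operatorname{Tr}[\rho_y\sigma_j^{-1}].
$$

The average of the right side with weights $q_y$ is $\frac12\operatorname{rank}\sigma_j\le1$. Equation (4) gives $\langle P,G_jP\rangle\le1$.

For $d_j\ge3$, write $A_k=\sum_a\alpha_a\psi_a$ in its reference eigenbasis, and put $\Gamma_{ab}=\operatorname{Tr}[L_j(\psi_a)L_j(\psi_b)]$. This matrix is symmetric with nonnegative entries. Its row sums are $\operatorname{Tr}[L_j(\psi_a)\sigma_j^{1/2}]=1$. Hence

$$
d_j\,(A_k,G_jA_k)=\sum_{a,b}\Gamma_{ab}\alpha_a\alpha_b\le\sum_a\alpha_a^2=d_j,
$$

and (3) gives $\langle P,G_jP\rangle\le1$.

Since $M_s\le\mathbb 1$, we have

$$
\operatorname{Tr}N_s^2=\operatorname{Tr}[M_s\sigma^{1/2}M_s\sigma^{1/2}]\le\operatorname{Tr}[\sigma M_s].
$$

The right sides sum to $D$, which settles the projective case. In the rank-one case, $\Phi^*M=P$ gives $\operatorname{Tr}[\sigma M_s]=\operatorname{Tr}P_s$. Therefore

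$$
\operatorname{Tr}N_s^2\le\big(\operatorname{Tr}[\sigma^{1/2}M_s]\big)^2\le\operatorname{Tr}[\sigma M_s]\operatorname{Tr}M_s=\frac{\operatorname{Tr}M_s}{w_s},
$$

and $\sum_s\operatorname{Tr}M_s=D$ finishes the proof. ∎

## Appendix B: Rigidity of a product of local maps

**Lemma 2.** *If $\langle P,G_jP\rangle\le1$ for every $j$ and $\|N\|\le1$, then (9) holds.*

*Proof.* The maps $G_j^{1/2}$ act on different tensor factors. Choose an orthonormal basis $\{e_i\}$ of common eigenvectors in the space of families with elements in $\bigotimes_jV_j$. Let $\ell_j(i)\ge0$ be the eigenvalues. Draw $i$ with probability $\langle e_i,P\rangle^2$, and define the random variables

$$
x=\frac{\langle Oe_i,N\rangle}{\langle e_i,P\rangle},\qquad
u=x\prod_j\ell_j=\frac{\langle e_i,L^*N\rangle}{\langle e_i,P\rangle}.
$$

The hypotheses and Bessel's inequality give

$$
\mathbb E\,\ell_j^2\le1,\qquad \mathbb E\,x^2\le1,\qquad \mathbb E(1-u)^2\le\delta^2 .
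$$

Also $\varepsilon_j=1-\mathbb E\,\ell_j$ and $\langle N,OP\rangle=\mathbb E\,x$. The first claim is $\mathbb E(1-\ell_j)^2\le2\varepsilon_j$, which follows by expanding the square.

Apply the inequality of arithmetic and geometric means to $\ell_1,\dots,\ell_n,|x|$:

$$
\sum_j(1-\ell_j)+(1-|x|)\le(n+1)\big(1-|u|^{1/(n+1)}\big)\le|1-u|+n(1-u)^2. \tag{B1}
$$

The second step is immediate for $|u|\ge1$. Otherwise, expand the middle expression in powers of $\tau=1-|u|$. All coefficients are nonnegative, the linear coefficient is $1$, and their sum is $n+1$. The expression is thus at most $\tau+n\tau^2$, and $\tau\le|1-u|$.

Taking expectations in (B1) gives

$$
\sum_j\varepsilon_j+(1-\mathbb E|x|)\le\eta .
$$

Every term on the left is nonnegative, so $\sum_j\varepsilon_j\le\eta$ and $\mathbb E|x|\ge1-\eta$.

If $x<0$, then $u\le0$, so $\Pr[x<0]\le\delta^2$. By the Cauchy–Schwarz inequality, $\mathbb E[\,|x|\mathbf 1_{x<0}]\le\delta$. Hence $\mathbb E\,x\ge1-\eta-2\delta\ge1-3\eta$. ∎

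## Appendix C: A finite Wigner argument

Finite sets of states that force a unitary or antiunitary symmetry appear in Ref. [7]. We prove the version needed here.

**Lemma 3.** *Let $d\ge3$, and let $\Phi$ be a linear Hilbert–Schmidt isometry of the Hermitian $d\times d$ matrices that maps each state in (6) to a state. Then $\Phi$ is a unitary conjugation, possibly composed with transposition.*

*Proof.* The images have unit purity and are therefore pure. The images of the $|a\rangle$ are mutually orthogonal, so after a unitary conjugation $\Phi$ fixes each $|a\rangle\langle a|$. It then preserves all diagonal entries. After a further diagonal unitary conjugation, it also fixes $|e\rangle\langle e|$.

A state whose diagonal is supported on $\{a,b\}$ is supported on the span of $|a\rangle$ and $|b\rangle$. The two-level states in (6) thus show that $\Phi$ preserves each real plane $\{\zeta|a\rangle\langle b|+\bar\zeta|b\rangle\langle a|\}$. On this plane it preserves $|\zeta|$. It also preserves $\operatorname{Re}\zeta$, which is proportional to the overlap with $|e\rangle\langle e|$. So it acts as $\zeta\mapsto\zeta$ or as $\zeta\mapsto\bar\zeta$. Record the choice by a sign $\epsilon_{ab}$.

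The image of $|e'\rangle\langle e'|$ has entries $e^{i\pi\epsilon_{ab}(a-b)/d}/d$ and has rank one. For $a<b<c$, this requires

$$
(\epsilon_{ab}-\epsilon_{ac})(b-a)+(\epsilon_{bc}-\epsilon_{ac})(c-b)\in2d\,\mathbb Z .
$$

The two terms cannot have opposite signs, and their sum has modulus below $2d$. Both therefore vanish. The signs agree on every triangle, hence everywhere, so the remaining map is the identity or the transposition. ∎

## Appendix D: Three qubit states

**Lemma 4.** *For any qubit states $\rho_0,\rho_1,\rho_2$, there is an orthonormal basis in which*

$$
K=\tfrac23\sum_y\omega^y\rho_y=ae^{i\varphi}|0\rangle\langle1|+be^{i\chi}|1\rangle\langle0|,
$$

*with $a,b\ge0$ satisfying (20). If $a=1$ or $b=1$, then $\rho_y=\frac12(\mathbb 1+\omega^{-y}K+\omega^yK^\dagger)$.*

*Proof.* The operator $K$ is traceless. Choose the $z$ axis perpendicular to the real and imaginary parts of its Bloch vector. Then $K$ has zero diagonal. With $\zeta_y=2\langle0|\rho_y|1\rangle$, we have $|\zeta_y|\le1$ and

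$$
ae^{i\varphi}=\frac13\sum_y\omega^y\zeta_y,\qquad be^{-i\chi}=\frac13\sum_y\omega^{-y}\zeta_y .
$$

Parseval's identity gives $a^2+b^2\le1$. If $a=1$, then $\zeta_y=e^{i\varphi}\omega^{-y}$. If $b=1$, then $\zeta_y=e^{-i\chi}\omega^y$. In both cases the states are pure and equatorial, and they have the stated form.

By the triangle inequality,

$$
\lambda a+(1-\lambda)b\le\frac13\sum_yx_y,\qquad x_y=|\lambda+(1-\lambda)e^{i\vartheta}\omega^y|,\qquad \vartheta=\varphi+\chi .
$$

Each $x_y^2$ is the same affine function of $\cos(\vartheta+2\pi y/3)$. Hence $B=\sum_yx_y^2$ and $C=\sum_{y<y'}x_y^2x_{y'}^2$ do not depend on $\vartheta$. Put $\Sigma=\sum_yx_y\ge\sqrt B$. Squaring the identity $\sum_{y<y'}x_yx_{y'}=(\Sigma^2-B)/2$ gives

$$
\frac{(\Sigma^2-B)^2-4C}{8\Sigma}=x_0x_1x_2=|\lambda^3+(1-\lambda)^3e^{3i\vartheta}| .
$$

The left side is strictly increasing in $\Sigma$ for $\Sigma\ge\sqrt B$, and the right side is largest at $\vartheta=0$. Thus $\Sigma$ is largest at $\vartheta=0$, where it equals $1+2\sqrt{1-3\lambda(1-\lambda)}=3h(\lambda)$. ∎

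## References

1. N. Gisin, Entropy **21**, 325 (2019); J. Pauwels and N. Gisin, arXiv:2607.16020.
2. D. Mayers and A. Yao, Quantum Inf. Comput. **4**, 273 (2004); I. Šupić and J. Bowles, Quantum **4**, 337 (2020).
3. M.-O. Renou, J. Kaniewski and N. Brunner, Phys. Rev. Lett. **121**, 250507 (2018).
4. J.-D. Bancal, N. Sangouard and P. Sekatski, Phys. Rev. Lett. **121**, 250506 (2018).
5. S. Sarkar, A. C. Orthey, Jr. and R. Augusiak, Nat. Phys. (2026); arXiv:2312.04405.
6. N. Miklin and M. Oszmaniec, Quantum **5**, 424 (2021).
7. M. Navascués, K. F. Pál, T. Vértesi and M. Araújo, Phys. Rev. Lett. **131**, 250802 (2023).
8. G. Drótos, K. F. Pál, A. Taoutioui and T. Vértesi, New J. Phys. **26**, 063012 (2024).
9. T. Vértesi and M. Navascués, Phys. Rev. A **83**, 062112 (2011); A. Bennet *et al.*, Phys. Rev. Lett. **113**, 080405 (2014).
10. B. Bhaumik, S. Ray and D. Saha, Phys. Rev. A **113**, 012407 (2026); arXiv:2508.21178.
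11. J. Kaniewski, Phys. Rev. Lett. **117**, 070402 (2016).
12. F. Baccari, R. Augusiak, I. Šupić, J. Tura and A. Acín, Phys. Rev. Lett. **124**, 020402 (2020).
13. R. Pandey and A. K. Pan, arXiv:2611.06337.
14. S. Manna and D. Saha, arXiv:2612.15335.
15. S. Puliyil, L. Leppäjärvi and M. Ziman, arXiv:2511.14273.
16. S. Cao, X. Zhang, F. Shi and Q. Zhao, arXiv:2608.30851.
17. A. Kreindel and A. L. Zabokritskiy, arXiv:2610.08516.
18. P. E. Frenkel and M. Weiner, Commun. Math. Phys. **340**, 563 (2015).
19. J. Bowles, M. T. Quintino and N. Brunner, Phys. Rev. Lett. **112**, 140407 (2014).
20. K. Temme, M. J. Kastoryano, M. B. Ruskai, M. M. Wolf and F. Verstraete, J. Math. Phys. **51**, 122201 (2010).
21. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Sec. 2.6.
22. J.-D. Bancal, N. Gisin, Y.-C. Liang and S. Pironio, Phys. Rev. Lett. **106**, 250404 (2011); K. F. Pál and T. Vértesi, Phys. Rev. A **83**, 062123 (2011).
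23. V. Scarani and N. Gisin, J. Phys. A **34**, 6043 (2001); C.-E. Bardyn *et al.*, Phys. Rev. A **80**, 062327 (2009).
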